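\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Twisted noise and finite dependence]{Twisted stationary noise and finitely dependent processes that are not factors of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On an amenable group, every stationary finitely dependent process is a factor of an i.i.d.\ process. We show that this can fail without amenability, which answers in the negative the general form of a question of Lyons and Spinka. The counterexamples are local observables of a noise that is invariant under twisted shifts. They carry a deterministic charge that no factor of i.i.d.\ can reproduce.

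We prove that a finitely generated group $\Lambda$ is amenable if and only if all finitely dependent processes on $\Lambda\times\ZZ$ are factors of i.i.d. On the product of two regular trees we exhibit a one-dependent bond percolation that is not even a weak limit of factors of i.i.d. The case of a single tree remains open.

Further applications concern Kazhdan groups and the zeros of Gaussian entire functions indexed by a tree.
\end{abstract}

\maketitle

\section{Introduction and Results}

A stationary process is \emph{finitely dependent} if its restrictions to any two sufficiently separated sets are independent. The obvious way to produce such a process is to apply a local rule to independent labels. Not all examples arise in this way \cite{agkv,bgm}, and the finitely dependent colorings of Holroyd and Liggett \cite{hl} are natural exceptions. On amenable groups, however, the exceptions disappear once the rule may look arbitrarily far: every finitely dependent process is a \emph{factor of i.i.d.} This follows from the theory of Ornstein and Weiss \cite{ow}. The rule can even be taken finitary, as shown by Smorodinsky \cite{smo} on $\ZZ$ and by Spinka \cite{spinka} on all transitive amenable graphs.

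Is every finitely dependent process a factor of i.i.d.\ also in the absence of amenability? Lyons \cite{lyons} asked this for regular trees, and Spinka \cite{spinka} for non-amenable transitive graphs in general. We know of no earlier answer on any such graph. In this article we show that the answer is negative on a large class of Cayley graphs, which includes the product of a regular tree with $\ZZ$. Our method does not decide the question on the tree itself.

The construction rests on the notion of \emph{twisted stationarity} of Haimi, Koliander, and Romero \cite{hkr}. They consider random functions whose law is preserved by shifts followed by deterministic changes of phase. Observables that are blind to a global phase, such as the zero set, are then stationary. Moreover, the failure of the twisted shifts to commute forces on the zeros a mean \emph{charge} that does not depend on the covariance. We apply this mechanism to independent noise over a finite field. The resulting observables are stationary and finitely dependent, and we prove that their charge is out of reach of all factors of i.i.d.

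\subsection{Finite dependence and twisted stationarity}
All groups are countable, and $o$ denotes the identity. A process $X=(X(\gamma))_{\gamma\in\Gamma}$ on a group $\Gamma$ is \emph{stationary} if $(X(\gamma_0\gamma))_\gamma$ has the law of $X$ for all $\gamma_0\in\Gamma$. We call it \emph{finitely dependent} if it is stationary, takes finitely many values, and there is a finite set $K\subset\Gamma$ such that $X|_A$ and $X|_B$ are independent whenever $AK\cap BK=\emptyset$.

Let $U=(U(\gamma))_{\gamma\in\Gamma}$ be i.i.d.\ with values in a standard Borel space. A \emph{factor of $U$} is a process of the form
\begin{align}\label{eq_factor}
X(\gamma)=\varphi\big((U(\gamma\gamma'))_{\gamma'\in\Gamma}\big),\qquad \gamma\in\Gamma,
\end{align}
with $\varphi$ measurable. A \emph{factor of i.i.d.}\ is a process with the law of such a factor. \emph{Weak convergence} of processes with a common finite alphabet means convergence in law of all finite restrictions.

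We write $\TT_d$ for the $d$-regular tree, viewed as the Cayley graph of the free product of $d$ groups of order two, and $\ell(x)$ for the distance from $x$ to the root. The following two examples show the model for our construction and its simplest instance.

\begin{example}[\emph{Gaussian Weyl-Heisenberg functions}]\label{ex_gwhf}
The Gaussian functions $F\colon\CC\to\CC$ of \cite{hkr} are invariant in law under
\begin{align}\label{eq_wh}
F(z)\mapsto e^{i\Im(z\overline{\zeta})}F(z-\zeta),\qquad\zeta\in\CC.
\end{align}
The basic case is $F(z)=e^{-|z|^2/2}G(z)$, where $G$ is the Gaussian entire function with covariance $e^{z\overline w}$. The maps \eqref{eq_wh} commute only up to a constant phase. Accordingly, the zeros of $F$, counted with their winding numbers, have mean density $1/\pi$.
\end{example}

\begin{example}[\emph{Odd percolation}]\label{ex_odd}
Let $F(x,n)$ be independent standard real Gaussians indexed by $\TT_d\times\ZZ$. Their law is invariant under the automorphisms of the tree and under the twisted shift
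\begin{align*}
F(x,n)\mapsto(-1)^{\ell(x)}F(x,n+1).
\end{align*}
This map anticommutes with the automorphisms that move the root to a neighbor. We mark the edges along which $F$ has a twisted change of sign:
\begin{align*}
\{(x,n),(x,n+1)\}&\quad\mbox{ if }\quad F(x,n)F(x,n+1)<0,\\
\{(x,n),(y,n)\}&\quad\mbox{ if }\quad (-1)^nF(x,n)F(y,n)<0.
\end{align*}
Sets of edges without common endpoints are marked independently, so the process is one-dependent. Multiplying the four expressions around a square shows that \emph{every square has an odd number of marked sides}. This is the frustration condition of Villain's model \cite{villain}. The same definition applies to $\TT_d\times\TT_{d'}$, with $(-1)^{\ell(n)}$ in place of $(-1)^n$. We call the set of marked edges \emph{odd percolation}.
\end{example}

\subsection{Standing assumptions}\label{sec_sa}
To treat general groups, we replace the differences along the edges of the tree by a linear operator over a finite field $\KK$.

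Let $\Gamma=\Lambda\times\Delta$, where $\Delta$ is infinite and has a finite symmetric generating set $T$. Let $\chi\colon\Delta\to(\KK,+)$ be a non-zero homomorphism. Functions on $\Lambda$ or on $\Delta$ are also regarded as functions on $\Gamma$. Let $S\subset\Lambda$ be finite and symmetric with $o\in S$, and consider the operator
\begin{align}\label{eq_D}
Du(\gamma)=\sum_{s\in S}M_s\,u(\gamma s),\qquad u\colon\Gamma\to\KK^m,
\end{align}
where $M_s\in\KK^{n\times m}$. The \emph{weight} of a stationary process $u$ with values in a vector space is
\begin{align*}
|u|:=\PP[u(o)\neq0].
\end{align*}
We fix $b\in\KK^n$ and assume that
\begin{align}
\label{eq_A1}
&D\alpha\equiv b\ \mbox{ for some }\alpha\colon\Lambda\to\KK^m,\\
\label{eq_A2}
&D\alpha\not\equiv b\ \mbox{ for every constant }\alpha.
\end{align}
We also assume that $D$ detects sparse factors: there are $\delta_0>0$ and $C_0\geq1$ such that, for every $\KK^m$-valued factor of i.i.d.\ $u$ on $\Gamma$,
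\begin{align}\label{eq_A3}
|u|\leq\delta_0\quad\Longrightarrow\quad|u|\leq C_0|Du|.
\end{align}
Proposition \ref{prop_code} shows that a pair $(D,b)$ with these properties exists for every non-amenable $\Lambda$, in every characteristic.

For $h\in\Delta$ let $\partial_hu(\gamma)=u(\gamma h)-u(\gamma)$. A \emph{connection} is a function $\theta=(\theta_0,(\theta_t)_{t\in T})$ on $\Gamma$ with values in $\KK^n\times(\KK^m)^T$. The \emph{gradient} of $u\colon\Gamma\to\KK^m$ and the \emph{charge} of a connection $\theta$ are
\begin{align*}
\nabla u:=\big(Du,(\partial_tu)_{t\in T}\big),\qquad Q\theta:=\big(\partial_t\theta_0-D\theta_t\big)_{t\in T}.
\end{align*}
Since $\Lambda$ and $\Delta$ commute, $Q\nabla=0$.

\begin{definition}
Under the standing assumptions \eqref{eq_A1}, \eqref{eq_A2}, and \eqref{eq_A3}, let $(W(\gamma))_{\gamma\in\Gamma}$ be independent and uniform in $\KK^m$. The \emph{twisted noise} is the random connection
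\begin{align}\label{eq_Theta}
\Theta:=\nabla W+(\chi b,0).
\end{align}
\end{definition}

\subsection{Rigidity of charge}
Although the second term in \eqref{eq_Theta} is not invariant under shifts, the law of $\Theta$ is. Our central result shows that no shift-invariant rule can produce this law.

\begin{theorem}[Rigidity of charge]\label{th_charge}
Under the standing assumptions, $\Theta$ is finitely dependent, and its charge is the constant $q:=(\chi(t)b)_{t\in T}$. On the other hand, every connection $\theta$ that is a factor of i.i.d.\ satisfies
\begin{align*}
\PP\big[Q\theta(o)\neq q\big]>0.
\end{align*}
If $\Delta$ is non-amenable, this probability is bounded below by a positive constant that does not depend on $\theta$.
\end{theorem}

We deduce the announced counterexamples.

\begin{theorem}\label{th_main}
Let $\Lambda$ be a non-amenable group, and let $\Delta$ be an infinite finitely generated group with non-trivial abelianization. Then every group containing $\Lambda\times\Delta$ carries a finitely dependent process that is not a factor of i.i.d. If $\Delta$ is non-amenable, the process is not a weak limit of factors of i.i.d.
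\end{theorem}

For instance, the first conclusion holds for the braid groups on at least three strands, which contain the product of a non-abelian free group with $\ZZ$. Both conclusions hold for $\mathrm{SL}_k(\ZZ)$ with $k\geq4$. The second one is stronger, because factors of i.i.d.\ are not closed under weak limits \cite{hv}. It says that local algorithms cannot even approximate the local statistics of the process.

The choice $\Delta=\ZZ$ gives a converse to Spinka's theorem.

\begin{coro}[Characterization of amenability]\label{coro_amen}
A finitely generated group $\Lambda$ is amenable if and only if every finitely dependent process on $\Lambda\times\ZZ$ is a factor of i.i.d.
\end{coro}

For Example \ref{ex_odd} we obtain the following. A set of edges is encoded by recording at each vertex which incident edges it contains. Factors need only commute with the underlying group, so the statement covers in particular those that commute with all graph automorphisms.

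\begin{theorem}[Odd percolation]\label{th_odd}
Let $d,d'\geq3$. Odd percolation on $\TT_d\times\ZZ$ and on $\TT_d\times\TT_{d'}$ is one-dependent and invariant under all graph automorphisms. Moreover:
\begin{itemize}
\item[(a)] No factor of i.i.d.\ set of edges of $\TT_d\times\ZZ$ contains, almost surely, an odd number of sides of every square.
\item[(b)] There is $\varepsilon>0$ such that every factor of i.i.d.\ set of edges of $\TT_d\times\TT_{d'}$ contains, with probability at least $\varepsilon$, an even number of sides of some square through the root.
\end{itemize}
Thus odd percolation is not a factor of i.i.d.\ on the first graph, and not a weak limit of such factors on the second.
\end{theorem}

The proof of Theorem \ref{th_charge} moves from one i.i.d.\ input to an independent one in small steps, and uses a gap to keep the outputs close. This scheme is taken from Popa's work on cocycle superrigidity \cite{popa07,popa08}. In probability it appears as the overlap gap argument of Gamarnik and Sudan \cite{gs}. Part (a) of Theorem \ref{th_odd} can also be derived from \cite{popa08}. General operators $D$ and approximate solutions require a further ingredient, Lemma \ref{lemma_gauge}, which is an analog for factors of i.i.d.\ of the expansion properties of product codes \cite{ltz}.

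We mention two other related works. When $\nabla$ is the usual gradient, the untwisted process $\nabla W$ is the quotient of a Bernoulli shift by the constants. It was studied in \cite{ow,popa06}, and is by definition a factor of i.i.d. Central extensions were combined with expansion by Gohla and Thom \cite{gt}, to obstruct sofic approximations under a stability hypothesis.

\subsection{Kazhdan groups and entire functions}
Shifts can also be twisted by a scalar $2$-cocycle. Together with Popa's theorem, this yields examples on groups without a product structure.

\begin{theorem}\label{th_T}
Every infinite group with property (T) and a non-trivial finite quotient carries a finitely dependent process that is not a factor of i.i.d.
\end{theorem}

This includes $\mathrm{SL}_3(\ZZ)$ and the cocompact lattices in $\mathrm{Sp}(k,1)$, $k\geq2$, which are word hyperbolic. The same argument applies to the functions of Example \ref{ex_gwhf}.

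\begin{theorem}\label{th_gef}
Let $d\geq3$, and let $(G_v)_{v\in\TT_d}$ be independent Gaussian entire functions. Attach to each vertex $v$ the zero set of $G_v$, and to each edge $\{v,w\}$ the zero set of $G_v+G_w$. This family is invariant in law under tree automorphisms and translations of $\CC$, but it cannot be realized as an equivariant function of a Poisson process on $\TT_d\times\CC$.
\end{theorem}

\subsection{Organization}
Section \ref{sec_prelim} collects standard facts on factors of i.i.d. In Section \ref{sec_prep} we verify the basic properties of twisted noise. Theorem \ref{th_charge} is proved in Section \ref{sec_rigid}, and the remaining results in Section \ref{sec_app}. Open problems are discussed in Section \ref{sec_conc}. The construction of $D$ on an arbitrary non-amenable group is postponed to Section \ref{sec_aux}.

\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}
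The cardinality of a set $A$ is $\#A$. When the rule $\varphi$ in \eqref{eq_factor} is applied to several inputs, we write $X[U]$, $X[U']$, and so on. Finitely many independent i.i.d.\ processes are regarded as a single one with a larger alphabet.

Pointwise functions and right shifts $\gamma\mapsto X(\gamma h)$ of factors of $U$ are again factors of $U$. The weight is subadditive on jointly stationary processes and is preserved by right shifts. In particular, with $L:=\#S+\#T$,
\begin{align}\label{eq_L}
|\nabla u|\leq L|u|,\qquad|Q\theta|\leq L|\theta|.
\end{align}
We will use the following consequence of Fubini's theorem: if $X$ and $Y$ are independent stationary processes with values in a finite vector space, then
\begin{align}\label{eq_const}
|X-\kappa|\leq|X-Y|\quad\mbox{ for some constant }\kappa.
\end{align}

\subsection{Mixing and spectral gap}
For a finitely supported symmetric probability measure $\mu$ on $\Gamma$, let $\rho(\mu)$ be the norm of convolution by $\mu$ on $\ell^2(\Gamma)$. It does not change if $\Gamma$ is replaced by a subgroup containing the support of $\mu$, and $\rho(\mu^{*l})=\rho(\mu)^l$. By Kesten's theorem \cite{kesten}, $\rho(\mu)<1$ if the support of $\mu$ generates a non-amenable group.

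\begin{lemma}\label{lemma_mix}
Let $a$ and $a'$ be bounded complex-valued factors of the same i.i.d.\ process on an infinite group $\Gamma$. Then $\E[a(o)a'(h)]\to\E[a(o)]\,\E[a'(o)]$ as $h\to\infty$. If they take values in $\{0,1\}$, then
\begin{align}\label{eq_gap}
\sum_h\mu(h)\,\PP\big[a(o)=a'(h)=1\big]\leq|a||a'|+\rho(\mu)\sqrt{|a||a'|}.
\end{align}
\end{lemma}
\begin{proof}
Choose an orthonormal basis for the functions of one label that contains the constant $1$, and form the product basis for the functions of all labels. The group permutes the non-constant elements of this basis with finite stabilizers. Hence its representation on functions of mean zero embeds in a multiple of the regular representation. Both claims follow after subtracting the means from $a$ and $a'$.
\end{proof}

\subsection{Resampling}
Let $U'$ be an independent copy of the i.i.d.\ process $U$, and let $\xi$ be a further independent i.i.d.\ process, uniform on $(0,1]$. For $0\leq j\leq M$ set
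\begin{align}\label{eq_chain}
U^j(\gamma):=\begin{cases}U'(\gamma)&\mbox{if }\xi(\gamma)\leq j/M,\\ U(\gamma)&\mbox{otherwise.}\end{cases}
\end{align}
Each $U^j$ is a factor of $(U,U',\xi)$ with the law of $U$, while $U^0=U$ and $U^M=U'$.

\begin{lemma}\label{lemma_chain}
Let $X$ be a factor of $U$ with values in a finite vector space, and let $\delta>0$. If $M$ is large enough, then $\big|X[U^{j+1}]-X[U^j]\big|\leq\delta$ for $0\leq j<M$.
\end{lemma}
\begin{proof}
Outside an event of probability $\delta/3$, the variable $X(o)$ agrees with a function of finitely many labels, say $k$. The processes $U^j$ and $U^{j+1}$ differ at one of these with probability at most $k/M$. Take $M\geq3k/\delta$.
\end{proof}

\section{Preparatory Calculations with Twisted Noise}\label{sec_prep}
The standing assumptions are in force in this section and the next.

\subsection{Twisted shifts}
We start with the first assertion of Theorem \ref{th_charge}.

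\begin{prop}\label{prop_noise}
The twisted noise is finitely dependent, and $Q\Theta\equiv q$.
\end{prop}
\begin{proof}
Let $\alpha$ be as in \eqref{eq_A1}, so that $\nabla\alpha=(b,0)$. For $\gamma_0\in\Gamma$ consider the twisted shift
\begin{align*}
W'(\gamma):=W(\gamma_0\gamma)+\chi(\gamma_0)\alpha(\gamma).
\end{align*}
The variables $W'(\gamma)$ are again independent and uniform, and
\begin{align*}
\nabla W'(\gamma)+(\chi(\gamma)b,0)=\nabla W(\gamma_0\gamma)+(\chi(\gamma_0\gamma)b,0)=\Theta(\gamma_0\gamma).
\end{align*}
Hence $\Theta$ is stationary. As $\Theta(\gamma)$ is determined by the values of $W$ on $\gamma(S\cup T)$, it is finitely dependent. Finally, $Q\nabla W=0$ and $\partial_t\chi\equiv\chi(t)$, which gives $Q\Theta\equiv q$.
\end{proof}

\subsection{Almost constant factors}
Condition \eqref{eq_A3} concerns only sparse processes. Resampling removes that restriction.

\begin{lemma}\label{lemma_const}
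Let $u$ be a $\KK^m$-valued factor of i.i.d.\ with $|Du|\leq\delta_0/(4C_0)$. Then $|u-\kappa|\leq2C_0|Du|$ for some constant $\kappa\in\KK^m$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma_chain} with $\delta=\delta_0/2$, and let $v_j:=u[U]-u[U^j]$. Then $v_0=0$ and $|Dv_j|\leq2|Du|$ for all $j$. If $|v_j|\leq\delta_0/2$, then $|v_{j+1}|\leq\delta_0$, and \eqref{eq_A3} improves this to
\begin{align*}
|v_{j+1}|\leq2C_0|Du|\leq\delta_0/2.
\end{align*}
By induction, $|u[U]-u[U']|\leq2C_0|Du|$, and \eqref{eq_const} concludes the proof.
\end{proof}

\section{Rigidity of Charge}\label{sec_rigid}
\subsection{Reduction of sparse connections}
The main estimate says that a sparse connection with little or no charge becomes sparser after subtracting a suitable gradient. We fix
\begin{align}\label{eq_J}
J:=\big\lceil56\,C_0^2\,\#S\,\#T\big\rceil,\qquad\delta_1:=\min\Big\{\frac{\delta_0}{7C_0},\frac{1}{J(\#S)^J}\Big\}.
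\end{align}

\begin{lemma}\label{lemma_gauge}
For each $\delta\in(0,\delta_1]$ there is $\varepsilon\in[0,\delta/J]$, positive if $\Delta$ is non-amenable, with the following property. If a connection $\eta$ is a factor of an i.i.d.\ process, and
\begin{align*}
|\eta|\leq\delta,\qquad|Q\eta|\leq\varepsilon,
\end{align*}
then there is a factor $\psi$ of the same process such that $|\eta-\nabla\psi|\leq\delta/2$.
\end{lemma}
\begin{proof}
\noindent{\bf Step 1. }\emph{(A distant copy of $\eta_0$)}.
We measure the distance to the support of $\eta_0$ in the direction of $\Lambda$:
\begin{align*}
r(\gamma):=\inf\big\{j\geq0:\eta_0\mbox{ does not vanish identically on }\gamma S^j\big\}\in[0,\infty].
\end{align*}
Since $S$ is symmetric,
\begin{align}\label{eq_lip}
r(\gamma)-1\leq r(\gamma s)\leq r(\gamma)+1,\qquad s\in S.
\end{align}
Let $a$ and $a'$ be the indicators of $\{r\leq J\}$ and $\{\eta_0\neq0\}$. Then $|a|\leq(\#S)^J\delta$ and $|a'|\leq\delta$, so that $|a||a'|\leq\delta/J$ by \eqref{eq_J}. We now define $\varepsilon$, and find $h=t_1\cdots t_l$ with $t_i\in T$ such that
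\begin{align}\label{eq_h}
l\varepsilon\leq\delta/J,\qquad\PP\big[r(o)\leq J,\ \eta_0(h)\neq0\big]\leq2\delta/J.
\end{align}

If $\Delta$ is amenable, set $\varepsilon:=0$. As $\Delta$ is infinite, the first part of Lemma \ref{lemma_mix} provides $h$.

If $\Delta$ is non-amenable, let $\mu$ be the uniform measure on $T$, choose $l\geq1$ with $\rho(\mu)^l(\#S)^{J/2}\leq1/J$, and set $\varepsilon:=\delta/(Jl)$. These choices do not involve $\eta$. By \eqref{eq_gap}, the average of the probability in \eqref{eq_h} with respect to $\mu^{*l}$ is at most $2\delta/J$. Thus some product of $l$ generators satisfies \eqref{eq_h}.

\noindent{\bf Step 2. }\emph{(Integration along a path)}.
For $0\leq k\leq l$ let $h_k:=t_1\cdots t_k$ and
\begin{align*}
v_k(\gamma):=\sum_{i=1}^k\eta_{t_i}(\gamma h_{i-1}).
\end{align*}
Since $D$ commutes with right shifts by elements of $\Delta$,
\begin{align*}
\partial_{h_k}\eta_0(\gamma)-Dv_k(\gamma)=\sum_{i=1}^k(Q\eta)_{t_i}(\gamma h_{i-1}).
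\end{align*}
The right-hand side has weight at most $l\varepsilon\leq\delta/J$. Hence $|Dv_k|\leq3\delta$ for all $k$. If $|v_k|\leq3C_0\delta$, then $|v_{k+1}|\leq(3C_0+1)\delta\leq\delta_0$, and \eqref{eq_A3} gives $|v_{k+1}|\leq3C_0\delta$. By induction, $v:=v_l$ satisfies
\begin{align}\label{eq_v}
|v|\leq3C_0\delta,\qquad|\partial_h\eta_0-Dv|\leq\delta/J.
\end{align}
Note that these bounds do not depend on the length of the path.

\noindent{\bf Step 3. }\emph{(Cut-off)}.
By \eqref{eq_v}, $Dv$ is essentially the difference between $\eta_0$ and its distant copy. We keep only the part of $v$ that lies near the support of $\eta_0$. For $1\leq j\leq J$ let
\begin{align*}
B_j:=\big\{\gamma\in\Gamma:v(\gamma)\neq0,\ r(\gamma)\in\{j,j+1\}\big\}.
\end{align*}
Each point belongs to at most two of these sets. We can therefore fix a deterministic $j$ with $\PP[o\in B_j]\leq6C_0\delta/J$. Define
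\begin{align*}
\psi:=-v\cdot1_{\{r\leq j\}}.
\end{align*}

Suppose that $S\cap B_j=\emptyset$. If $r(o)\geq j+1$, then \eqref{eq_lip} shows that $\psi=0$ on $S$, so that $D\psi(o)=0=\eta_0(o)$. If $r(o)\leq j$, then \eqref{eq_lip} shows that $\psi=-v$ on $S$, so that $D\psi(o)=-Dv(o)$. This equals $\eta_0(o)$ unless $Dv(o)\neq\partial_h\eta_0(o)$ or $\eta_0(h)\neq0$. Using \eqref{eq_h} and \eqref{eq_v}, we obtain
\begin{align}\label{eq_first}
|\eta_0-D\psi|\leq\frac{(6C_0\#S+1+2)\,\delta}{J}\leq\frac{9C_0\,\#S\,\delta}{J}.
\end{align}

\noindent{\bf Step 4. }\emph{(The remaining components)}.
Let $\eta':=\eta-\nabla\psi$ and $t\in T$. Then $|\eta'_t|\leq\delta+2|v|\leq7C_0\delta\leq\delta_0$. Since $Q\eta'=Q\eta$, we have $D\eta'_t=\partial_t\eta'_0-(Q\eta)_t$. By \eqref{eq_A3} and \eqref{eq_first},
\begin{align*}
|\eta'_t|\leq C_0\big(2|\eta'_0|+\varepsilon\big)\leq\frac{19C_0^2\,\#S\,\delta}{J}.
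\end{align*}
Summing over the components gives $|\eta'|\leq28C_0^2\,\#S\,\#T\,\delta/J\leq\delta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th_charge}}
In view of Proposition \ref{prop_noise}, it remains to treat factors of i.i.d. Let
\begin{align*}
\delta:=\min\Big\{\delta_1,\frac{\delta_0}{12C_0},\frac{1}{10L^2C_0}\Big\},
\end{align*}
and let $\varepsilon$ be given by Lemma \ref{lemma_gauge}. We assume that $\theta$ is a factor of an i.i.d.\ process $U$ with
\begin{align}\label{eq_contra}
|Q\theta-q|\leq\varepsilon/2,
\end{align}
and derive a contradiction. This proves both remaining assertions, since $\varepsilon>0$ when $\Delta$ is non-amenable.

\noindent{\bf Step 1. }\emph{(Independent copies differ almost by a gradient)}.
Choose the chain \eqref{eq_chain} so that $|\theta[U^{j+1}]-\theta[U^j]|\leq\delta/2$, and set $\eta^j:=\theta[U]-\theta[U^j]$. By \eqref{eq_contra}, $|Q\eta^j|\leq\varepsilon$ for every $j$.

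We construct factors $\psi_j$ of $(U,U',\xi)$ with $|\eta^j-\nabla\psi_j|\leq\delta/2$, starting from $\psi_0=0$. Given $\psi_j$, the connection $\eta^{j+1}-\nabla\psi_j$ has weight at most $\delta$ and the same charge as $\eta^{j+1}$. Lemma \ref{lemma_gauge} applies to it, and we add the resulting factor to $\psi_j$ to get $\psi_{j+1}$. For $\psi:=\psi_M$ we conclude that
\begin{align}\label{eq_two}
\big|\theta[U]-\theta[U']-\nabla\psi[U,U',\xi]\big|\leq\delta.
\end{align}

\noindent{\bf Step 2. }\emph{(Separation of variables)}.
Take a further copy $U''$ of $U$ and copies $\xi',\xi''$ of $\xi$, all independent, and let
\begin{align*}
u:=\psi[U,U',\xi]+\psi[U',U'',\xi']-\psi[U,U'',\xi''].
\end{align*}
When we combine the three corresponding instances of \eqref{eq_two}, the terms with $\theta$ cancel. Thus $|Du|\leq|\nabla u|\leq3\delta$. By Lemma \ref{lemma_const}, there is a constant $\kappa$ with $\PP[u(o)\neq\kappa]\leq6C_0\delta$.

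By Fubini's theorem, the same bound holds for some fixed value of $(U'',\xi',\xi'')$. With that value frozen, consider the functions
\begin{align*}
\varphi(U):=\kappa+\psi[U,U'',\xi''](o),\qquad\varphi'(U'):=\psi[U',U'',\xi'](o),
\end{align*}
and let $\sigma$ and $\sigma'$ be the factors that they define through \eqref{eq_factor}. Since the weight only involves the value at $o$,
\begin{align}\label{eq_sep}
\big|\psi[U,U',\xi]-\sigma[U]+\sigma'[U']\big|\leq6C_0\delta.
\end{align}

\noindent{\bf Step 3. }\emph{(Conclusion)}.
By \eqref{eq_L}, \eqref{eq_two}, and \eqref{eq_sep},
\begin{align*}
\big|(\theta-\nabla\sigma)[U]-(\theta-\nabla\sigma')[U']\big|\leq7LC_0\delta.
\end{align*}
These two processes are independent. By \eqref{eq_const}, there is a constant connection $\theta^*$ with $|\theta-\nabla\sigma-\theta^*|\leq7LC_0\delta$. We apply $Q$, and use \eqref{eq_L} and \eqref{eq_contra}:
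\begin{align*}
|q-Q\theta^*|\leq\varepsilon/2+7L^2C_0\delta<1.
\end{align*}
As $q$ and $Q\theta^*$ are constants, they are equal. This means that $-D\theta^*_t\equiv\chi(t)b$ for all $t\in T$. Choosing $t$ with $\chi(t)\neq0$, we find that the constant $-\chi(t)^{-1}\theta^*_t$ violates \eqref{eq_A2}.\qed

\section{Examples and applications}\label{sec_app}
\subsection{Groups containing a product}
Counterexamples pass from a subgroup to the whole group.

\begin{lemma}\label{lemma_sub}
Let $\Gamma$ be a subgroup of $\widetilde\Gamma$. If $\Gamma$ carries a finitely dependent process that is not a factor of i.i.d., then so does $\widetilde\Gamma$. The same holds with weak limits of factors in place of factors.
\end{lemma}
\begin{proof}
Choose representatives $g_i$ of the left cosets of $\Gamma$ and independent copies $X_i$ of the given process $X$. Set $\widetilde X(g_i\gamma):=X_i(\gamma)$. Left multiplication permutes the cosets and acts on each of them by a shift of $\Gamma$. Hence $\widetilde X$ is stationary, and it is finitely dependent with the same set $K$.

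An i.i.d.\ process on $\widetilde\Gamma$ can be viewed as an i.i.d.\ process on $\Gamma$, whose labels have one coordinate for each right coset. Therefore the restriction to $\Gamma$ of a factor of i.i.d.\ is a factor of i.i.d. Restriction also preserves weak convergence, and $\widetilde X|_\Gamma$ has the law of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The abelianization of $\Delta$ is finitely generated and non-trivial, so there is a homomorphism $\chi$ from $\Delta$ onto $\ZZ/p\ZZ$ for some prime $p$. Proposition \ref{prop_code} provides a field of characteristic $p$ and a pair $(D,b)$ satisfying the standing assumptions.

The event $\{Q\theta(o)=q\}$ depends on finitely many values of $\theta$, and has probability one for $\Theta$. By Theorem \ref{th_charge}, $\Theta$ is not a factor of i.i.d., nor a weak limit of such factors if $\Delta$ is non-amenable. Now apply Lemma \ref{lemma_sub}.
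\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_amen}]
If $\Lambda$ is amenable, then so is $\Lambda\times\ZZ$, and every finitely dependent process on a finitely generated amenable group is a factor of i.i.d.\ \cite{spinka}. The converse is Theorem \ref{th_main} with $\Delta=\ZZ$.
\end{proof}

\subsection{Odd percolation}
\begin{proof}[Proof of Theorem \ref{th_odd}]
Let $\Lambda$ be the group underlying $\TT_d$, with involutive generators $s_1,\ldots,s_d$. Let $\Delta$ be $\ZZ$ or the group underlying $\TT_{d'}$, with its standard generators. Take $\KK=\ZZ/2\ZZ$, let $\chi$ be the parity of the word length on $\Delta$, and set
\begin{align*}
Du(\gamma):=\big(u(\gamma s_i)-u(\gamma)\big)_{i=1}^d,\qquad b:=(1,\ldots,1).
\end{align*}
Then \eqref{eq_A1} holds with $\alpha=\ell\bmod2$, and \eqref{eq_A2} holds because $D$ annihilates constants. Let $\mu$ be the uniform measure on the $s_i$. By \eqref{eq_gap},
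\begin{align*}
|Du|\geq\frac1d\sum_{i=1}^d\PP\big[u(o)=1,\ u(s_i)=0\big]\geq|u|\big(1-\rho(\mu)-|u|\big).
\end{align*}
Since $\rho(\mu)<1$ for $d\geq3$, this gives \eqref{eq_A3}.

The indicator of a set of edges is a connection $\theta$, and the entries of $Q\theta(o)$ are the parities of the squares through $o$. All entries of $q$ are equal to $1$. Hence (a) and (b) follow from Theorem \ref{th_charge}. Odd percolation is the twisted noise \eqref{eq_Theta} with $W=1_{\{F<0\}}$.

It remains to check invariance under all automorphisms. In a product of two trees, the squares generate all cycles. The edge sets that are even on every square are therefore exactly the gradients, and $\nabla W$ is distributed according to the Haar measure of this compact group. Thus odd percolation is uniformly distributed on the coset of edge sets that are odd on every square. Graph automorphisms permute the squares, which are the cycles of length four, and so they preserve this distribution.
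\end{proof}

\subsection{Scalar twists}
Let $A$ be a closed subgroup of the unit circle. A \emph{$2$-cocycle} is a function $c\colon\Gamma\times\Gamma\to A$ with $c(g,s)c(gs,t)=c(g,st)c(s,t)$. It is \emph{trivial} if $c(s,t)=\lambda(s)\lambda(t)\overline{\lambda(st)}$ for some $\lambda\colon\Gamma\to A$. For $W\colon\Gamma\to A$ let
\begin{align}\label{eq_scalar}
\Theta_W(g,s):=c(g,s)\,W(g)\,\overline{W(gs)},\qquad g,s\in\Gamma.
\end{align}
The cocycle identity has two consequences. First, twisted shifts of $W$ induce ordinary shifts of $\Theta_W$:
\begin{align}\label{eq_scalar_shift}
W'(g)=\overline{c(\gamma,g)}\,W(\gamma g)\quad\Longrightarrow\quad\Theta_{W'}(g,s)=\Theta_W(\gamma g,s).
\end{align}
Second, $\theta=\Theta_W$ satisfies
\begin{align}\label{eq_scalar_charge}
\theta(g,s)\,\theta(gs,t)=c(s,t)\,\theta(g,st),\qquad g,s,t\in\Gamma.
\end{align}

We call a random function $\theta$ on $\Gamma\times\Gamma$ a factor of $U$ if each $\theta(\cdot,s)$ is one. The following is a special case of Popa's cocycle superrigidity theorems \cite{popa07,popa08}.

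\begin{prop}[Popa]\label{prop_popa}
Let $\Gamma$ be an infinite group with property (T), or the product of a non-amenable group and an infinite group. Let $\eta$ be an $A$-valued factor of an i.i.d.\ process $U$ with $\eta(g,s)\eta(gs,t)=\eta(g,st)$ almost surely. Then there are a homomorphism $\pi\colon\Gamma\to A$ and an $A$-valued factor $\psi$ of $U$ such that $\eta(g,s)=\pi(s)\psi(g)\overline{\psi(gs)}$ almost surely.
\end{prop}

We need the following consequence, which may be familiar to specialists.

\begin{lemma}\label{lemma_scalar}
Let $\Gamma$ be as in Proposition \ref{prop_popa}. If an $A$-valued factor of i.i.d.\ $\theta$ satisfies \eqref{eq_scalar_charge} almost surely, then $c$ is trivial.
\end{lemma}
\begin{proof}
Let $U,U',U''$ be independent copies of the input. Proposition \ref{prop_popa}, applied to $\theta[U]\overline{\theta[U']}$, gives $\pi$ and $\psi[U,U']$. The factor
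\begin{align*}
u:=\psi[U,U']\,\psi[U',U'']\,\overline{\psi[U,U'']}
\end{align*}
satisfies $u(s)=\pi(s)u(o)$. Thus $\E[\overline{u(o)}u(s)]$ has modulus one for all $s$. By Lemma \ref{lemma_mix}, so does $\E[u(o)]$, and $u$ is constant.

Freezing $U''$ as in \eqref{eq_sep}, we obtain $A$-valued factors $\sigma$ of $U$ and $\sigma'$ of $U'$ with $\psi[U,U']=\sigma\overline{\sigma'}$. Consequently,
\begin{align*}
\theta[U](g,s)\,\overline{\sigma(g)}\,\sigma(gs)=\pi(s)\,\theta[U'](g,s)\,\overline{\sigma'(g)}\,\sigma'(gs).
\end{align*}
The two sides are independent, so they are deterministic. By stationarity their value $\lambda(s)$ does not depend on $g$. Now \eqref{eq_scalar_charge} reads $\lambda(s)\lambda(t)=c(s,t)\lambda(st)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_T}]
Let $\Gamma$ be the preimage of a subgroup of prime order $p$ in a finite quotient of the given group. It has finite index, so it is infinite and has property (T). In particular, $\Gamma$ has a finite symmetric generating set $\Sigma$ and a finite abelianization.

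Let $k\geq1$ be maximal such that $\Gamma$ maps onto $\ZZ/p^k\ZZ$. Such a map does not lift to $\ZZ/p^{k+1}\ZZ$, because a lift would be onto. The pull-back of $\ZZ/p^{k+1}\ZZ\to\ZZ/p^k\ZZ$ is therefore a non-split central extension of $\Gamma$. It defines a non-trivial $2$-cocycle $c$ with values in the group $A$ of $p$-th roots of unity.

Let $W$ be i.i.d.\ and uniform in $A$, and set $X(g):=(\Theta_W(g,s))_{s\in\Sigma}$. By \eqref{eq_scalar} and \eqref{eq_scalar_shift}, $X$ is finitely dependent. By \eqref{eq_scalar_charge}, each $\Theta_W(\cdot,s)$ is a constant times a product of right shifts of components of $X$. Hence Lemma \ref{lemma_scalar} shows that $X$ is not a factor of i.i.d. We conclude with Lemma \ref{lemma_sub}.
\end{proof}

\subsection{Zeros of Gaussian entire functions}
\begin{proof}[Proof of Theorem \ref{th_gef}]
Let $\mathcal Z$ denote the family of zero sets, and $F_v(z):=e^{-|z|^2/2}G_v(z)$. The invariance of $\mathcal Z$ follows by applying the same twisted shift \eqref{eq_wh} to every $F_v$.

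\noindent{\bf Step 1. }\emph{(The zeros determine the functions up to a common constant)}.
Let $(\widetilde G_v)$ be a copy of $(G_v)$ with the same family $\mathcal Z$, conditionally independent given $\mathcal Z$. Almost surely, a Gaussian entire function has finite order and simple zeros \cite{gafbook}. By Hadamard's theorem, $\widetilde G_v=e^PG_v$ for a random polynomial $P$. The variables
\begin{align*}
\Re P(z)=\log|\widetilde F_v(z)|-\log|F_v(z)|,\qquad z\in\CC,
\end{align*}
form a tight family, since the law of each term does not depend on $z$. On the event that $P$ is not constant, $|\Re P|$ tends to infinity along all but finitely many rays from the origin. By Fubini's theorem and tightness, that event has probability zero.

Thus $\widetilde G_v$ is a constant multiple of $G_v$. The same argument applies to the Gaussian entire function $(G_v+G_w)/\sqrt2$ for each edge $\{v,w\}$. As $G_v$ and $G_w$ are almost surely linearly independent, the constants at $v$ and $w$ agree. Hence they agree at all vertices.

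\noindent{\bf Step 2. }\emph{(The Weyl-Heisenberg cocycle)}.
Let $\Lambda$ be the group underlying $\TT_d$, let $\Gamma:=\Lambda\times(\ZZ+i\ZZ)$, and set
\begin{align*}
W(v,z):=\frac{F_v(z)}{|F_v(z)|},\qquad c\big((w,\zeta),(v,z)\big):=e^{i\Im(z\overline\zeta)}.
\end{align*}
The function $c$ is multiplicative in each variable, and is thus a $2$-cocycle. It is non-trivial. Indeed, trivial cocycles are symmetric on commuting pairs, while $c$ takes the values $e^{i}$ and $e^{-i}$ on the two orderings of $(o,1)$ and $(o,i)$.

Multiplying all $G_v$ by a common non-zero constant does not change $\Theta_W$. By Step 1, $\Theta_W$ is a measurable function of $\mathcal Z$, and by \eqref{eq_wh} and \eqref{eq_scalar_shift} this function commutes with $\Gamma$. The restrictions of a Poisson process to the unit cells of $\TT_d\times\CC$ form an i.i.d.\ process on $\Gamma$. If $\mathcal Z$ were an equivariant function of a Poisson process, $\Theta_W$ would be a factor of i.i.d., contradicting Lemma \ref{lemma_scalar}.
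\end{proof}

\section{Conclusions and outlook}\label{sec_conc}
Twisted stationarity produces invariant laws from local rules that are not themselves invariant. On an amenable group such a rule can always be replaced by an invariant one of unbounded range. We showed that on many non-amenable groups it cannot, and that the obstruction is a charge that can be read off locally.

The original question of Lyons on the regular tree remains open. Free groups have no non-trivial $2$-cocycles and contain no products of two infinite groups, so neither of our constructions applies to them. More generally, we do not know whether there is any non-amenable group on which all finitely dependent processes are factors of i.i.d. It would also be interesting to determine for which Kazhdan groups the processes of Theorem \ref{th_T} are weak limits of factors, and to find the best constant in Theorem \ref{th_odd}(b).

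\section{Auxiliary results}\label{sec_aux}
\subsection{Expander codes on non-amenable groups}
We construct the operator used in the proof of Theorem \ref{th_main}. It is the parity check map of an expander code, and Step 3 below is the argument of Sipser and Spielman \cite{ss}. Linear cellular automata were used to characterize amenability by Bartholdi \cite{bartholdi}.

\begin{prop}\label{prop_code}
Let $\Lambda$ be non-amenable and $p$ a prime. There are a finite field $\KK$ of characteristic $p$, an operator $D$ of the form \eqref{eq_D}, and a vector $b$ such that \eqref{eq_A1}, \eqref{eq_A2}, and \eqref{eq_A3} hold on $\Lambda\times\Delta$ for every $\Delta$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1. }\emph{(Construction)}.
Some finite symmetric subset of $\Lambda$ generates a non-amenable subgroup. Let $s_1,\ldots,s_N$ list, with repetitions, the values of all words of a fixed length in this subset. The measure $\mu=\frac1N\sum_i\delta_{s_i}$ is symmetric, and $\rho(\mu)\leq1/8$ if the length is large.

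Choose $\KK$ with at least $N$ elements, and let $\mathcal C\subset\KK^N$ be a Reed-Solomon code of dimension $k=\lceil N/2\rceil$. The minimal distances of $\mathcal C$ and $\mathcal C^\perp$ are $N-k+1$ and $k+1$. Hence every non-zero vector in either space has at least $N/2$ non-zero entries. Let $H$ be a matrix whose rows form a basis of $\mathcal C^\perp$.

For a function $u=(u_1,\ldots,u_N)$ with values in $\KK^N$, set
\begin{align*}
\check u(\gamma):=\big(u_i(\gamma s_i^{-1})\big)_{i=1}^N,\qquad Du:=(Hu,H\check u).
\end{align*}
Let $b:=(b_1,0)$ with $b_1\neq0$. If $u$ is constant, then $\check u=u$. This proves \eqref{eq_A2}.

\noindent{\bf Step 2. }\emph{(Surjectivity)}.
We show that $D$, acting on functions on $\Lambda$, is onto, which gives \eqref{eq_A1}. The range is compact. It therefore suffices to exclude a non-trivial linear relation among finitely many coordinates of $Du$.

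Such a relation provides finitely supported functions $y,y'\colon\Lambda\to\mathcal C^\perp$, not both zero, with
\begin{align*}
y_i(g)+y'_i(gs_i)=0,\qquad g\in\Lambda,\quad1\leq i\leq N.
\end{align*}
Let $Y$ and $Y'$ be their supports, and let $E$ be the number of pairs $(g,i)$ with $g\in Y$ and $gs_i\in Y'$. Every element of $Y$, and every element of $Y'$, accounts for at least $N/2$ such pairs. On the other hand, $E\leq N\rho(\mu)\sqrt{\#Y\,\#Y'}$ by the definition of $\rho(\mu)$. Thus
\begin{align*}
\frac N2\max\{\#Y,\#Y'\}\leq E\leq\frac N8\max\{\#Y,\#Y'\},
\end{align*}
which is impossible.

\noindent{\bf Step 3. }\emph{(Sparse factors)}.
Let $u$ be a factor of i.i.d.\ with $|u|\leq\delta_0:=1/(8N)$. Then $w:=\max\{|u|,|\check u|\}\leq1/8$. By stationarity,
\begin{align*}
I:=\frac1N\sum_{i=1}^N\PP\big[u_i(o)\neq0\big]=\frac1N\sum_{i=1}^N\PP\big[\check u_i(o)\neq0\big].
\end{align*}
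When $Du(o)=0$, both $u(o)$ and $\check u(o)$ belong to $\mathcal C$, so each of them is either zero or has at least $N/2$ non-zero entries. Hence $I\geq(w-|Du|)/2$.

Conversely, $u_i(o)\neq0$ implies that $u(o)\neq0$ and $\check u(s_i)\neq0$. By \eqref{eq_gap}, $I\leq w^2+\rho(\mu)w\leq w/4$. Comparing the two bounds gives $|u|\leq w\leq2|Du|$, which is \eqref{eq_A3} with $C_0=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agkv}
J.~Aaronson, D.~Gilat, M.~Keane, and V.~de~Valk.
\newblock An algebraic construction of a class of one-dependent processes.
\newblock {\em Ann. Probab.}, 17(1):128--143, 1989.

\bibitem{bartholdi}
L.~Bartholdi.
\newblock Amenability of groups is characterized by {M}yhill's theorem.
\newblock {\em J. Eur. Math. Soc.}, 21(10):3191--3197, 2019.
\newblock With an appendix by D.~Kielak.

\bibitem{bgm}
R.~M. Burton, M.~Goulet, and R.~Meester.
\newblock On 1-dependent processes and $k$-block factors.
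\newblock {\em Ann. Probab.}, 21(4):2157--2168, 1993.

\bibitem{gs}
D.~Gamarnik and M.~Sudan.
\newblock Limits of local algorithms over sparse random graphs.
\newblock {\em Ann. Probab.}, 45(4):2353--2376, 2017.

\bibitem{gt}
L.~Gohla and A.~Thom.
\newblock High-dimensional expansion and soficity of groups.
\newblock Preprint, 2024.

\bibitem{hkr}
A.~Haimi, G.~Koliander, and J.~L. Romero.
\newblock Zeros of {G}aussian {W}eyl-{H}eisenberg functions and hyperuniformity of charge.
\newblock {\em J. Stat. Phys.}, 187:Paper No. 22, 2022.

\bibitem{hv}
V.~Harangi and B.~Vir\'ag.
\newblock Independence ratio and random eigenvectors in transitive graphs.
\newblock {\em Ann. Probab.}, 43(5):2810--2840, 2015.

\bibitem{hl}
A.~E. Holroyd and T.~M. Liggett.
\newblock Finitely dependent coloring.
\newblock {\em Forum Math. Pi}, 4:e9, 2016.

\bibitem{gafbook}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag.
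\newblock {\em Zeros of {G}aussian analytic functions and determinantal point processes}.
\newblock American Mathematical Society, Providence, RI, 2009.

\bibitem{kesten}
H.~Kesten.
\newblock Full {B}anach mean values on countable groups.
\newblock {\em Math. Scand.}, 7:146--156, 1959.

\bibitem{ltz}
A.~Leverrier, J.-P. Tillich, and G.~Z\'emor.
\newblock Quantum expander codes.
\newblock In {\em 56th IEEE Symposium on Foundations of Computer Science}, pages 810--824, 2015.

\bibitem{lyons}
R.~Lyons.
\newblock Factors of {IID} on trees.
\newblock {\em Combin. Probab. Comput.}, 26(2):285--300, 2017.

\bibitem{ow}
D.~S. Ornstein and B.~Weiss.
\newblock Entropy and isomorphism theorems for actions of amenable groups.
\newblock {\em J. Analyse Math.}, 48:1--141, 1987.

\bibitem{popa06}
S.~Popa.
\newblock Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions.
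\newblock {\em J. Inst. Math. Jussieu}, 5(2):309--332, 2006.

\bibitem{popa07}
S.~Popa.
\newblock Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups.
\newblock {\em Invent. Math.}, 170(2):243--295, 2007.

\bibitem{popa08}
S.~Popa.
\newblock On the superrigidity of malleable actions with spectral gap.
\newblock {\em J. Amer. Math. Soc.}, 21(4):981--1000, 2008.

\bibitem{ss}
M.~Sipser and D.~A. Spielman.
\newblock Expander codes.
\newblock {\em IEEE Trans. Inform. Theory}, 42(6):1710--1722, 1996.

\bibitem{smo}
M.~Smorodinsky.
\newblock Finitary isomorphism of $m$-dependent processes.
\newblock In {\em Symbolic dynamics and its applications}, volume 135 of {\em Contemp. Math.}, pages 373--376. American Mathematical Society, 1992.

\bibitem{spinka}
Y.~Spinka.
\newblock Finitely dependent processes are finitary.
\newblock {\em Ann. Probab.}, 48(4):2088--2117, 2020.

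\bibitem{villain}
J.~Villain.
\newblock Spin glass with non-random interactions.
\newblock {\em J. Phys. C}, 10:1717--1734, 1977.

\end{thebibliography}
\end{document}
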